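\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Entrained oscillations]{Stability of entrained oscillations in random networks of phase-oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katriel's criterion for the stability of synchronized oscillations requires all oscillators to receive the same total coupling. We remove this requirement for sparse random networks, and locate the mean degree at which entrainment breaks down.
\end{abstract}

\maketitle

\section{Introduction}

We study networks of $n$ phase-oscillators governed by
\begin{equation}\label{sys}
\theta_i'=S\Big(\theta_i,\sum_{j=1}^n c_{ij}f(\theta_i,\theta_j)\Big),\qquad 1\le i\le n,
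\end{equation}
where $S(\phi,y)$ and $f(\alpha,\beta)$ are $C^2$ functions, $2\pi$-periodic in $\phi,\alpha,\beta$, and the phases are regarded as real numbers. This class includes the Winfree and Kuramoto--Sakaguchi models.

An {\bf entrained oscillation} is a solution with $\theta_i(t+T)=\theta_i(t)+2\pi$ for all $i$, $t$ and some $T>0$. It is {\bf synchronized} if all the $\theta_i$ coincide. It is {\bf stable} (orbitally, with asymptotic phase) when $n-1$ of its characteristic multipliers lie inside the unit circle, and {\bf unstable} when one lies outside \cite{robinson}.

Katriel \cite{katriel} proved the following. Suppose that all row sums of $C=(c_{ij})$ equal $c$, and that
\begin{equation}\label{pos}
\Omega(\theta):=S(\theta,cf(\theta,\theta))>0\qquad\forall\theta\in\Real.
\end{equation}
Let $\lambda_1=c,\lambda_2,\dots,\lambda_n$ be the eigenvalues of $C$. Then there is a synchronized oscillation, with multipliers $e^{\sigma_i}$, where
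\begin{equation}\label{sigma}
\sigma_i=\chi(\lambda_i-c),\qquad \chi=\int_0^{2\pi}\frac{b(\theta)}{\Omega(\theta)}\,d\theta,\qquad b(\theta)=S_y(\theta,cf(\theta,\theta))f_\beta(\theta,\theta).
\end{equation}

When connections are drawn independently at random, the row sums differ and there is usually no synchronized oscillation. Katriel predicted that a nearby entrained oscillation with the same stability takes its place, and left this open (\cite{katriel}, section 2, remark (vi)). Ordinary perturbation theory does not settle the matter. The perturbation it tolerates depends on $n$, and for mean degrees of order $\log n$ the largest deviation of a row sum does not even tend to zero. Nor does (\ref{sys}) have a gradient structure or a comparison principle in general.

\vspace{0.3cm}
Our {\bf random networks} are given by
$$c_{ij}=\frac{x_{ij}w_{ij}}{d},\qquad d=np,$$
where $x_{ij}$ is $1$ with probability $p=p(n)$ and $0$ otherwise, and the weights $w_{ij}\in[-1,1]$ are random. We make the following assumptions.

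\noindent (i) Either all these variables are independent (a directed network), or both arrays are symmetric and the variables with $i\le j$ are independent (an undirected network). The weights may have either sign and need not be identically distributed.

\noindent (ii) The {\it mean} matrix $M=\mathbb{E}C$ has all row sums equal to a number $c$, independent of $n$, for which (\ref{pos}) holds. From now on $\lambda_i$ and $\sigma_i$ refer to $M$.

\noindent (iii) There is $\mu>0$, independent of $n$, such that
\begin{equation}\label{gap}
|\mathrm{Re}\,\sigma_i|\ge\mu,\qquad 2\le i\le n.
\end{equation}
Some results assume Katriel's stability condition, in the form
\begin{equation}\label{stab}
\mathrm{Re}\,\sigma_i\le-\mu,\qquad 2\le i\le n.
\end{equation}
The network in Katriel's prediction is the case $w_{ij}\equiv c$, where $\sigma_i=-c\chi$ for $i\ge 2$. We write {\bf whp} for `with probability tending to $1$ as $n\to\infty$'.

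Theorems \ref{exist} and \ref{crit} prove the prediction, for all these networks, once $d$ is a large multiple of $\log n$. Theorem \ref{alltime} treats {\it any} positive multiple of $\log n$: starting near synchrony, each oscillator follows for all time a scalar equation determined by its own row sum. From this we obtain the threshold for entrainment, and the number of oscillators that drift below it (theorem \ref{thresh}). For the Kuramoto--Sakaguchi model with phase lag $\varphi$, the threshold is
$$d=\frac{\log n}{1-|\sin\varphi|+|\sin\varphi|\log|\sin\varphi|}.$$
As in \cite{katriel}, the results are local: they concern states in which most oscillators are nearly synchronized. We do not treat $d=o(\log n)$.

\section{Existence of an entrained oscillation}

\begin{theorem}\label{exist}
For every $\epsilon>0$ there is $\gamma_1$ such that, if $d\ge\gamma_1\log n$, then whp (\ref{sys}) has an entrained oscillation satisfying
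$$|\theta_i(t)-\psi(t)|\le\epsilon,\qquad|\psi'(t)-\Omega(\psi(t))|\le\epsilon\qquad\forall i,t,$$
for some function $\psi$.
\end{theorem}

The estimates of this section are reused later, so we derive them assuming only $d\ge\gamma_0\log n$ for some fixed $\gamma_0>0$. The letter $K$, and the constants in $O(\cdot)$, depend only on $S,f,c,\mu,\gamma_0$. We choose a small $\delta>0$, then a small $\eta\le\delta/2$, and then take $n$ large.

We write $\|\cdot\|$ for the Euclidean norm and its operator norm, $\|\cdot\|_\infty$ for the maximum norm, and $\|\cdot\|_F$ for the Frobenius norm. Moduli and inequalities of vectors and matrices are entrywise. We set
$$\kappa_i=\sum_jc_{ij},\qquad P=(x_{ij}/d),\qquad J=\tfrac1n\one\one^T,\qquad \bar v=\tfrac1n\sum_jv_j,$$
where $\one=(1,\dots,1)^T$. Thus $|C|\le P$ and $|M|\le J$.

\subsection{Linear estimates}
Consider a symmetric $N\times N$ matrix with independent centered entries bounded by $2$, whose variances sum to at most $d$ in each row. By \cite{bvh} (corollary 3.12 and remark 3.13), its norm exceeds $K(\sqrt d+t)$ with probability at most $Ne^{-t^2}$. A nonsymmetric matrix $Z$ is handled by passing to $\left(\begin{smallmatrix}0&Z\\Z^T&0\end{smallmatrix}\right)$. Together with Chernoff's bound for the degrees, this gives $L=L(\gamma_0)\ge1$ such that whp
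\begin{equation}\label{event}
\|C-M\|\le Ld^{-1/2},\qquad\|P-J\|\le Ld^{-1/2},\qquad P\one\le L\one.
\end{equation}
On this event $\|P\|\le2$, and every row and column of $P$ has norm at most $2Ld^{-1/2}$. Also, by Bernstein's inequality, for any $i$ and any fixed set $V$,
\begin{equation}\label{bern}
\mathbb{P}\Big(\Big|\sum_{j\notin V}(c_{ij}-M_{ij})\Big|>\frac\eta2\Big)\le2e^{-d\eta^2/12}.
\end{equation}

Let $a=S_\phi+cS_yf_\alpha$, evaluated at the same points as in $b$, and put $\hat a=a/\Omega$, $\hat b=b/\Omega$. Since $\Omega'=a+cb$, we have, as in \cite{katriel},
$$\int_0^{2\pi}\hat b=\chi,\qquad\int_0^{2\pi}\hat a=-c\chi.$$
Because $\sum|\lambda_i|^2\le\|M\|_F^2\le1$, some $\lambda_i$ with $i\ge2$ tends to $0$ as $n\to\infty$. Hence (\ref{gap}) implies $|c\chi|\ge\mu$, and (\ref{stab}) implies $c\chi\ge\mu$.

The matrix $M_0=M-cJ$ annihilates $\one$ and agrees with $M$ modulo $\one$, so its eigenvalues are $0,\lambda_2,\dots,\lambda_n$. The matrices
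$$A(s)=\hat a(s)I+\hat b(s)M_0$$
commute. The monodromy matrix of $u'=A(s)u$ is therefore $X_0=e^{\chi(M_0-cI)}$, with eigenvalues $e^{-c\chi},e^{\sigma_2},\dots,e^{\sigma_n}$.

Both $X_0$ and $X=e^{\chi(M-cI)}$ have the form $e^{-c\chi}I+Z$ with $\|Z\|_F\le K$. For any matrix $Z$, and any $z$ at distance $r>0$ from its spectrum,
$$\|(zI-Z)^{-1}\|\le\sum_{k\ge0}\frac{\|Z\|_F^k}{\sqrt{k!}\;r^{k+1}}$$
(\cite{gil}, chapter 2). So the resolvents of $X_0$ and $X$ are bounded by $K$ on the circles $|z|=e^{\pm\mu/2}$, and $\|(I-X_0)^{-1}\|\le K$.

We consider two problems for the equation $u'=A(s)u+g(s)$.

\noindent {\bf(P)} The $2\pi$-periodic problem. It is uniquely solvable, and we set $u^0=0$ in the estimates for it.

\noindent {\bf(I)} Assuming (\ref{stab}), the problem on $s\ge s_0$ with $u(s_0)=u^0$. Here Cauchy's formula gives $\|X_0^k\|\le Ke^{-\mu k/2}$, so the propagator from $s'$ to $s\ge s'$ has norm at most $Ke^{-(s-s')/K}$. We say that a linear system with this property {\bf decays}. By Gronwall's inequality, decay survives perturbations of norm $O(\delta)$.

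For both problems, variation of constants gives
\begin{equation}\label{green}
\sup\|u\|\le K(\|u^0\|+\sup\|g\|).
\end{equation}
The same bound holds for the scalar equation $u'=\hat au+g$.

\subsection{A truncated system}
We use a collective phase $s=\psi(t)$ as the independent variable, a device employed for all-to-all coupling in \cite{okt,otk}. If $v_i=\theta_i-\psi$ and $\psi'=\Omega(\psi)+cb(\psi)\bar v$, then (\ref{sys}) becomes $dv/ds=F(s,v)$, where
$$F_i(s,v)=\frac{S\big(s+v_i,\sum_jc_{ij}f(s+v_i,s+v_j)\big)}{\Omega(s)+cb(s)\bar v}-1,\qquad\|v\|_\infty\le\delta.$$

Call a matrix $C$ {\bf admissible} if $|C|\one\le L\one$, $\|\,|C|\,\|\le2$ and $\|C-M\|\le5Ld^{-1/2}$. Let $C$ be admissible and $|\kappa_i-c|\le2\eta$. Then $F_i(s,0)=O(\eta)$, and the second argument of $S$ is $cf(s,s)+O(\delta)$. Differentiating, we find that the $i$-th row of $D_vF$ is that of
\begin{equation}\label{jac}
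\hat aI+\hat b(C-cJ)+O(\delta)(I+|C|+J),
\end{equation}
where the last term is an entrywise bound.

Let $h:\Real\to[0,1]$ be a function with Lipschitz constant $1/\eta$, equal to $1$ for $|\kappa-c|\le\eta$ and to $0$ for $|\kappa-c|\ge2\eta$. Define
$$R_i(s,v)=h(\kappa_i)\big[F_i(s,v)-(A(s)v)_i\big].$$
By (\ref{jac}), the $i$-th row of $D_vR$ is $h(\kappa_i)$ times that of $\hat b(C-M)+O(\delta)(I+|C|+J)$. So for $\|v\|_\infty,\|\tilde v\|_\infty\le\delta$,
\begin{gather}
\|R(s,0)\|_\infty\le K\eta,\qquad\|R(s,v)-R(s,\tilde v)\|\le K\delta\|v-\tilde v\|,\label{lip2}\\
|R(s,v)-R(s,\tilde v)|\le K(\delta I+|C|+J)\,|v-\tilde v|.\label{lipinf}
\end{gather}
Let $\Pi$ project each coordinate onto $[-\delta,\delta]$. The {\bf truncated system} is
\begin{equation}\label{trunc}
u'=A(s)u+R(s,\Pi u).
\end{equation}
Its $i$-th equation reads $u_i'=F_i(s,u)$ whenever $|\kappa_i-c|\le\eta$ and $\|u\|_\infty\le\delta$.

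\subsection{A bound for every oscillator}
The nonlinearity in (\ref{trunc}) has a small Lipschitz constant in the Euclidean norm, but in general not in the maximum norm. We pass from one norm to the other by the leave-one-out method, known from entrywise perturbation bounds in statistics (see \cite{zb}).

\begin{lemma}\label{loo}
Let $\delta$ be small, and $\eta$ small in terms of $\delta$. Consider (\ref{trunc}) as problem (P), or as problem (I) with a non-random $u^0$ satisfying $\|u^0\|_\infty\le\eta$. Then whp it has a unique solution, and $\sup_s\|u(s)\|_\infty\le\delta/2$.
\end{lemma}

\begin{proof}
{\it Step 1.} For any admissible matrix, (\ref{green}) and (\ref{lip2}) give a unique solution (by contraction, for (P)), with $\|u\|+\|u'\|\le K\eta\sqrt n$. We claim that the vector with entries $U_j=\sup_s|(\Pi u(s))_j|$ satisfies
\begin{equation}\label{env}
\|U\|\le K\eta\sqrt n.
\end{equation}
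For a $C^1$ function $y$ on an interval of length $2\pi$, the vector $(\sup|y_j|)_j$ has norm at most $\sup\|y\|+2\pi\sup\|y'\|$. This proves (\ref{env}) for (P).

For (I), the function $D(s)=u(s+2\pi)-u(s)$ satisfies $\|D'-AD\|\le K\delta\|D\|$. Hence $\|D\|+\|D'\|\le K\eta\sqrt n\,e^{-(s-s_0)/K}$. Writing $u(s+2\pi k)=u(s)+\sum_{l<k}D(s+2\pi l)$ and summing a geometric series gives (\ref{env}).

{\it Step 2.} Let $C^{(k)}$ be $C$ with its $k$-th row and column replaced by zeros, and define $R^{(k)},u^{(k)},U^{(k)}$ from it. Put $U^{(k)}=0$ if $C^{(k)}$ is not admissible.

On the event (\ref{event}), $C$ and all the $C^{(k)}$ are admissible. Moreover $|R_i-R_i^{(k)}|\le KP_{ik}/\eta$ for $i\ne k$, and $|R_k-R_k^{(k)}|\le K$. So (\ref{green}) and (\ref{lip2}) give $\sup\|u-u^{(k)}\|\le K/\eta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sup_s\,(P|\Pi u(s)|)_k\le(PU^{(k)})_k+K\eta^{-1}d^{-1/2}.
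\end{equation}

{\it Step 3.} The vector $U^{(k)}$ is independent of the $k$-th row of $P$. Its entries lie in $[0,\delta]$ and, by (\ref{env}), sum to at most $K\eta n$. Conditionally on $U^{(k)}$, the sum $\sum_jx_{kj}U_j^{(k)}/\delta$ has independent terms in $[0,1]$ and mean at most $K\eta d/\delta$. For fixed $\tau>0$, Chernoff's bound gives
$$\mathbb{P}\big((PU^{(k)})_k\ge\tau\delta\big)\le\Big(\frac{eK\eta}{\tau\delta}\Big)^{\tau d}\le n^{-2},$$
provided $\eta/\delta$ is small enough in terms of $\tau$ and $\gamma_0$. So whp $(PU^{(k)})_k<\tau\delta$ for every $k$.

{\it Step 4.} The numbers $|(M_0u)_k|$ and $(J|u|)_k$ are at most $2\|u\|/\sqrt n\le K\eta$. By (\ref{lip2}), (\ref{lipinf}) and (\ref{cs}),
$$|u_k'-\hat au_k|\le K(\eta+\delta|u_k|+\tau\delta)+o(1).$$
The scalar form of (\ref{green}) now yields $\sup|u_k|\le K(\eta+\tau\delta)+o(1)$. Choosing first $\tau$ and then $\eta$ small makes this at most $\delta/2$.
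\end{proof}

To prove theorem \ref{exist}, fix $\delta$ and $\eta$ as in the lemma, with $\gamma_0=1$. By (\ref{bern}), if $\gamma_1$ is large then whp $|\kappa_i-c|\le\eta$ for all $i$. The periodic solution of (\ref{trunc}) then satisfies $u'=F(s,u)$. Let $\psi$ solve $\psi'=\Omega(\psi)+cb(\psi)\bar u(\psi)$. The right-hand side is positive and periodic, so $\psi(t+T)=\psi(t)+2\pi$ for some $T>0$. Thus $\theta_i=\psi+u_i(\psi)$ is an entrained oscillation, and it obeys the required bounds when $\delta$ is small.

\section{Stability of the entrained oscillation}

Linearize (\ref{sys}) about the oscillation just constructed, and take $s=\psi(t)$ as the independent variable. As in (\ref{jac}), the coefficient matrix is $\hat aI+\hat bC+O(\delta)(I+P)$. By (\ref{event}), this is within $K\delta$ in norm of $\hat aI+\hat bM$. The monodromy matrix $\tilde X$ therefore satisfies $\|\tilde X-X\|\le K\delta$.

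The resolvent of $X$ is bounded by $K$ on the circles $|z|=e^{\pm\mu/2}$. So for small $\delta$, no matrix on the segment from $X$ to $\tilde X$ has an eigenvalue on these circles. Hence $X$ and $\tilde X$ have equally many eigenvalues in each of the three regions that the circles bound. The middle region contains exactly one eigenvalue of $X$. The one eigenvalue of $\tilde X$ there must be the trivial multiplier $1$. This proves:

\begin{theorem}\label{crit}
The oscillation of theorem \ref{exist} can be chosen so that its nontrivial multipliers lie outside the annulus $e^{-\mu/2}\le|z|\le e^{\mu/2}$, and the number of them outside the unit circle equals the number of $i$ with $\chi[\mathrm{Re}\,\lambda_i-c]>0$. In particular:

\noindent (i) It is stable if $\chi[\mathrm{Re}\,\lambda_i-c]<0$ for all $2\le i\le n$.

\noindent (ii) It is unstable otherwise.
\end{theorem}

So Katriel's criterion remains valid when only the {\it expected} row sums agree, provided it is applied to the mean matrix.

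Oukil, Kessi and Thieullen \cite{okt,otk} proved locking and stability, uniformly in $n$, for the all-to-all Winfree model with slightly different natural frequencies. Their hypothesis is $c\chi>0$ in our notation. Adding frequencies $|\omega_i|\le\eta$ to (\ref{sys}) leaves (\ref{jac}) and the bound $F_i(s,0)=O(\eta)$ intact, so our proofs allow such frequencies too.

For random graphs, Bramburger, Holzer and Williams \cite{bhw} proved that equilibria of a graphon equation persist, with their stability, on dense networks whose normalized degrees converge uniformly. Nagpal, Nair, Strogatz and Parise \cite{nnsp} obtained approximation in the maximum norm for difference couplings, on bounded time intervals, when $np^3/\log n\to\infty$. Theorems \ref{exist} and \ref{crit} concern periodic solutions and general couplings, and need only $np\ge\gamma_1\log n$.

\section{Networks with atypical oscillators}

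We return to an arbitrary $\gamma_0>0$. Call oscillator $i$ {\bf typical} if $|\kappa_i-c|\le\eta$. Let $G$ be the set of typical oscillators and $B$ its complement. Now $B$ may contain a power of $n$ oscillators, and these need not stay near the others.

\begin{theorem}\label{alltime}
Assume (\ref{stab}) and $d\ge\gamma_0\log n$. Let $\epsilon>0$, let $\eta$ be small enough, and let $s_0\in\Real$ and $u^0\in[-\eta,\eta]^n$ be non-random. Then whp the following holds. For every solution of (\ref{sys}) with $\theta_i(0)=s_0+u_i^0$ for $i\in G$, there is a function $\psi$ such that, for all $t\ge0$,
\begin{gather}
|\psi'-\Omega(\psi)|\le\epsilon,\qquad|\theta_i-\psi|\le\epsilon\quad(i\in G),\label{core}\\
|\theta_i'-S(\theta_i,\kappa_if(\theta_i,\psi))|\le\epsilon\quad(1\le i\le n).\label{slave}
\end{gather}
\end{theorem}

The initial phases in $B$ are arbitrary. We first show that the influence of $B$ is small everywhere. The underlying fact, that vertices of unusual degree seldom lie close together, is familiar from the spectral theory of sparse random graphs \cite{adk}. We write $\one_B$ for the indicator vector of $B$.

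\begin{lemma}\label{rare}
There are $\rho>0$ and $L_1$, depending on $\eta$ and $\gamma_0$, such that whp $|B|\le n^{1-\rho}$ and
$$\|P^k\one_B\|_\infty\le(L_1d^{-1/2})^k+kL^kn^{-\rho/3}\qquad\forall k\ge1.$$
\end{lemma}

\begin{proof}
Choose $\rho\in(0,\frac12)$ so that the bound in (\ref{bern}) is at most $n^{-2\rho}$. Markov's inequality gives the bound on $|B|$. If $d>\log^2n$ then whp $B$ is empty, so assume $d\le\log^2n$.

Draw an edge $j\to i$ when $x_{ij}=1$, and let $\ell(i)$ be the length of the shortest path from $B$ to $i$. Put $r_0=\lfloor\rho\log n/\log d\rfloor$ and fix an integer $m>1/\rho$. We claim that whp no $i$ with $\ell(i)\le r_0$ has $m$ in-neighbours $j\ne i$ with $\ell(j)\le\ell(i)$.

Suppose that $i$ does. For each of these $j$ in turn, walk backwards from $i$ to $j$, and continue along a shortest path from $B$. Stop on reaching $B$ or a vertex of an earlier walk. The walks do not return to $i$, use distinct edges, and have lengths $l\le r_0+1$. They cover a set $V$ of at most $N=1+m(r_0+1)=o(d)$ vertices.

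We count such configurations. A walk ending at an earlier vertex can be chosen in at most $n^{l-1}N$ ways, and a walk ending at a new vertex $z\in B$ in at most $n^l$ ways. In either case its edges are present with probability $p^l$. Since $N=o(d)$, the condition $z\in B$ forces the event in (\ref{bern}) for row $z$ and the set $V$. These events are independent for different $z$, and independent of the edges inside $V$. The expected number of configurations is thus at most
$$n\Big[(r_0+1)\,d^{\,r_0+1}\Big(\frac Nn+n^{-2\rho}\Big)\Big]^m\le n^{1-m\rho+o(1)}\to0,$$
which proves the claim.

Let $q_i=d^{-\ell(i)/2}$ if $\ell(i)\le r_0$, and $q_i=0$ otherwise. Every in-neighbour $j$ of $i$ has $\ell(j)\ge\ell(i)-1$. If $\ell(i)\le r_0$, at most $m$ in-neighbours, counting $i$ itself, have $\ell(j)\le\ell(i)$. These have $q_j\le d^{1/2}q_i$, and the others have $q_j\le d^{-1/2}q_i$. If $\ell(i)>r_0$, all in-neighbours have $q_j\le d^{-r_0/2}\le n^{-\rho/3}$. With $L_1=m+L$, it follows that
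$$Pq\le L_1d^{-1/2}q+Ln^{-\rho/3}\one.$$
Since $\one_B\le q\le\one$, induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{alltime}]
Define $\psi$ by $\psi(0)=s_0$ and
\begin{equation}\label{obs}
\psi'=\Omega(\psi)+cb(\psi)\bar v,\qquad v_j=\theta_j-\psi\ \ (j\in G),\qquad v_j=0\ \ (j\in B).
\end{equation}
We work on the maximal time interval on which $\|v\|_\infty\le\delta$. There $s=\psi$ can serve as the independent variable, and
$$dv_i/ds=F_i(s,v)+O\big((P\one_B)_i\big),\qquad i\in G.$$

Let $u$ be the solution of problem (I) given by lemma \ref{loo}, so that $u_i'=F_i(s,u)$ for $i\in G$. Set $\xi=v-u$ on $G$ and $\xi=0$ on $B$. Then $\xi(s_0)=0$ and $|v-u|\le|\xi|+\one_B$.

For $i\in G$ we write $F_i=(Av)_i+R_i$ and apply (\ref{lip2}). For $i\in B$ we have $(\xi'-A\xi)_i=O(1)$. Together these give $\|\xi'-A\xi\|\le K\delta\|\xi\|+K\sqrt{|B|}$. By (\ref{green}) and lemma \ref{rare},
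\begin{equation}\label{xi}
\|\xi\|\le Kn^{(1-\rho)/2}.
\end{equation}
Using (\ref{lipinf}) and (\ref{xi}), we get for $i\in G$
$$|\xi_i'-\hat a\xi_i|\le K\big(\delta|\xi_i|+(P|\xi|)_i+(P\one_B)_i+n^{-\rho/2}\big).$$
Since $c\chi>0$, integration gives
\begin{equation}\label{iter}
|\xi(s)|\le K\int P|\xi(s')|\,m_s(ds')+KP\one_B+Kn^{-\rho/2}\one,
\end{equation}
where $m_s$ is a positive measure on $[s_0,s]$ of mass at most $1$.

The factor $K$ may exceed $1$, so (\ref{iter}) is not a contraction. We iterate it only $r=\lceil2\log n/\log d\rceil$ times. As $d\to\infty$, the $r$-th power of any constant is $n^{o(1)}$. We obtain
$$\|\xi(s)\|_\infty\le K^r\sup_{s'}\big\|P^r|\xi(s')|\big\|_\infty+\sum_{k=1}^rK^k\|P^k\one_B\|_\infty+r(KL)^rn^{-\rho/2}.$$
The last term tends to $0$, and so does the sum, by lemma \ref{rare}. For the first term, put $E=P-J$. The identity $P^r=E^r+\sum_{k<r}P^kJE^{r-1-k}$ and (\ref{event}) give, for any vector $y$,
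$$\|P^ry\|_\infty\le\big(L^rn^{-1}+rL^rn^{-1/2}\big)\|y\|.$$
By (\ref{xi}), the first term is therefore at most $n^{-\rho/2+o(1)}$.

Thus $\|v\|_\infty\le\delta/2+o(1)$ throughout our interval, which must then be all of $[0,\infty)$. This gives (\ref{core}). Finally, for every $i$,
\begin{equation}\label{input}
\sum_jc_{ij}f(\theta_i,\theta_j)=\kappa_if(\theta_i,\psi)+O\big(\delta+(P\one_B)_i\big),
\end{equation}
and (\ref{slave}) follows from lemma \ref{rare}.
\end{proof}

Golomb and Hansel \cite{gh} based an approximate theory of sparse networks on the assumption that a neuron's behaviour depends mainly on its number of inputs. Theorem \ref{alltime} proves a statement of this kind, for every oscillator and for all time.

\section{The mean degree and the breakdown of entrainment}

In this section we assume (\ref{stab}) and $d/\log n\to\gamma\in(0,\infty)$. We also assume that the rows share a limiting distribution of weights. That is, there is a law $\nu$ on $[-1,1]$ such that $\frac1n\sum_j\mathbb{E}e^{tw_{ij}}\to\int e^{tw}d\nu(w)$ for each $t$, uniformly in $i$.

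\subsection{The forced equation}
By theorem \ref{alltime}, oscillator $i$ approximately obeys
\begin{equation}\label{forced}
\frac{d\phi}{ds}=Q_\kappa(\phi,s):=\frac{S(\phi,\kappa f(\phi,s))}{\Omega(s)}
\end{equation}
with $\kappa=\kappa_i$. Call a solution of (\ref{forced}) periodic if $\phi(s+2\pi)=\phi(s)+2\pi$. Let $\cH$ be the set of $\kappa$ for which there is a periodic solution with $\int_0^{2\pi}\partial_\phi Q_\kappa\,ds<0$. Let $\cD$ be the set of $\kappa$ for which there is no periodic solution. These sets are open and disjoint. The solution $\phi=s$ shows that $c\in\cH$.

We say that oscillator $i$ is {\bf locked} if $\theta_i-\psi$ is bounded for $t\ge0$, and that it {\bf drifts} if $\liminf|\theta_i-\psi|/t>0$. Fix compact sets $Y\subset\cH$ and $Y'\subset\cD$. From now on, constants may depend on them. Suppose that
$$|d\theta_i/ds-Q_{\kappa_i}(\theta_i,s)|\le K\delta,\qquad s\ge s_0,$$
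with $\delta$ small. Two conclusions follow.

\noindent (a) {\it If $\kappa_i\in Y$, oscillator $i$ is locked.} By the implicit function theorem and compactness, we can choose periodic solutions $\phi_\kappa$, $\kappa\in Y$, whose linearizations decay with uniform constants. By variation of constants and continuity, an approximate solution starting on $\phi_\kappa$ stays within $K\delta$ of it. The same is true of the translates $\phi_\kappa+2\pi k$. An arbitrary approximate solution is trapped between solutions of $\phi'=Q_\kappa\pm K\delta$ that start on two such translates.

\noindent (b) {\it If $\kappa_i\in Y'$, oscillator $i$ drifts.} For solutions of (\ref{forced}), the quantity $\phi(s_0+2\pi)-\phi(s_0)-2\pi$ never vanishes. So it has a fixed sign for each $\kappa\in Y'$, and is uniformly bounded away from $0$. For small $\delta$ the same holds for $\theta_i$, over each successive period.

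\subsection{Extreme row sums}
Since $p\to0$,
$$\frac1d\log\mathbb{E}e^{td\kappa_i}=\frac1d\sum_j\log\big(1+p(\mathbb{E}e^{tw_{ij}}-1)\big)\to\Lambda(t):=\int(e^{tw}-1)\,d\nu(w).$$
The function $\Lambda$ is finite and differentiable. By the G\"artner--Ellis theorem (\cite{dz}, theorem 2.3.6), $\kappa_i$ satisfies a large deviation principle with speed $d$, uniformly in $i$, and rate
$$\cI(\kappa)=\sup_t\,[t\kappa-\Lambda(t)].$$
This function is convex, has compact sublevel sets, and vanishes only at $c$. We define
$$\cI_-=\inf_{\kappa\notin\cH}\cI(\kappa),\qquad\cI_+=\inf_{\kappa\in\cD}\cI(\kappa),\qquad\text{so that}\quad0<\cI_-\le\cI_+\le\infty.$$

Let $\cI'<\cI_1<\cI_-$, and take for $Y$ a compact neighbourhood of $\{\cI\le\cI_1\}$ in $\cH$. Then $\mathbb{P}(\kappa_i\notin Y)\le n^{-\gamma\cI_1+o(1)}$. By Markov's inequality, whp
\begin{equation}\label{upper}
\#\{i:\kappa_i\notin Y\}\le n^{1-\gamma\cI'}.
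\end{equation}

Next let $\cI_+<\cI_2<\cI''<1/\gamma$. Take an open interval $\mathcal{O}$ that meets $\{\cI<\cI_2\}$ and has compact closure in $\cD$. Let $Y'\subset\cD$ be a compact neighbourhood of that closure. Fix a set $W$ of $\lfloor n/\log n\rfloor$ oscillators, and for $i\in W$ split $\kappa_i$ into the sums over $j\in W$ and over $j\notin W$.

The first sum has expected modulus at most $1/\log n$. So whp its modulus is at most $(\log n)^{-1/2}$ for at least half of the $i\in W$. The second sums are independent of each other and of the first sums. They obey the same large deviation principle as $\kappa_i$, so each lies in $\mathcal{O}$ with probability at least $n^{-\gamma\cI_2}$. By Chernoff's bound, whp
\begin{equation}\label{lower}
\#\{i:\kappa_i\in Y'\}\ge n^{1-\gamma\cI''}.
\end{equation}

\subsection{The threshold}
Suppose first that $\gamma\cI_->1$. Taking $\cI'>1/\gamma$ in (\ref{upper}), we see that whp all $\kappa_i$ lie in $Y$. Apply theorem \ref{alltime} with $s_0=0$, $u^0=0$, and $\theta_i(0)=\phi_{\kappa_i}(0)$ for $i\in B$. By (a), the solution stays in the box
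$$|\theta_i-s|\le\delta\quad(i\in G),\qquad|\theta_i-\phi_{\kappa_i}(s)|\le K\delta\quad(i\in B).$$
With $\bar v$ as in (\ref{obs}), it solves
\begin{equation}\label{ssys}
\frac{d\theta_i}{ds}=\frac{S\big(\theta_i,\sum_jc_{ij}f(\theta_i,\theta_j)\big)}{\Omega(s)+cb(s)\bar v}.
\end{equation}
Both the box and (\ref{ssys}) are invariant under $(s,\theta)\mapsto(s+2\pi,\theta+2\pi\one)$.

We compute the Jacobian of (\ref{ssys}) in the box, using (\ref{input}) and its analogue for $f_\alpha$. Differentiating in the first arguments of $S$ and $f$ gives a diagonal matrix. Up to $O(\delta)$, its entries are $\hat a$ on $G$ and $\partial_\phi Q_{\kappa_i}(\phi_{\kappa_i},s)$ on $B$.

The remaining terms equal $\hat b(C-cJ)+O(\delta)(P+J)$ on $G\times G$, and are $O(1)(P+J)$ elsewhere. The restriction of $P+J$ to the rows, or the columns, in $B$ has norm at most $\|P-J\|+2\sqrt{|B|/n}=o(1)$. So the Jacobian is within $K\delta$ in norm of
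$$A(s)|_{G\times G}\ \oplus\ \mathrm{diag}\big(\partial_\phi Q_{\kappa_i}(\phi_{\kappa_i},s)\big)_{i\in B}.$$
The second block decays, by (a). The first block decays too, because deleting the rows and columns in $B$ from $M_0$ changes it by only $o(1)$ in norm.

The box is convex, so the difference of any two solutions in it tends to zero exponentially. In particular this is true of $\theta(s+2\pi)-2\pi\one-\theta(s)$. Hence $\theta(s+2\pi k)-2\pi k\one$ converges to a periodic solution of (\ref{ssys}) in the box, whose linearization decays. In the original time this is a periodic orbit of the system formed by (\ref{sys}) and (\ref{obs}), with $n$ of its $n+1$ multipliers inside the unit circle. As (\ref{sys}) does not involve $\psi$, the monodromy matrix is block triangular. The $\theta$-component is therefore a stable entrained oscillation.

Suppose now that $\gamma\cI_+<1$. By (\ref{lower}), whp some $\kappa_i$ lies in $Y'$. Consider any solution with $|\theta_j-\theta_k|\le\delta$ for all $j,k\in G$ and all $t\ge 0$, and take $\psi=\theta_k$ for one $k\in G$. Then (\ref{input}) holds and $\psi'=\Omega(\psi)+O(\delta)$. By (b), oscillator $i$ drifts, so the solution is not entrained. This argument applies for any fixed $\eta\le\delta/2$, and increasing $\eta$ only enlarges $G$.

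Combining these conclusions with (a), (b), (\ref{upper}) and (\ref{lower}), we obtain:

\begin{theorem}\label{thresh}
Under the assumptions of this section:

\noindent (i) If $\gamma\cI_->1$, then for every $\epsilon>0$ there is $\eta>0$ such that whp (\ref{sys}) has a stable entrained oscillation with $|\theta_i-\theta_j|\le\epsilon$ for all typical $i,j$ and all $t$.

\noindent (ii) If $\gamma\cI_+<1$, there is $\epsilon>0$ such that, for every $\eta>0$, whp no entrained oscillation, stable or not, satisfies this bound.

\noindent (iii) Let $\cI'<\cI_-$ and $\cI''>\cI_+$, and let $\epsilon$ and $\eta$ be small enough. For the solutions of theorem \ref{alltime}, whp at most $n^{1-\gamma\cI'}$ oscillators fail to be locked. If $\gamma\cI''<1$, at least $n^{1-\gamma\cI''}$ oscillators drift.
\end{theorem}

When $\cI_-=\cI_+$, the threshold $d=\log n/\cI_-$ is sharp. Below it, a solution that starts synchronized has $n^{1-\gamma\cI_-+o(1)}$ drifting oscillators.

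Equality holds if $\cI_-$ is attained at a point $\kappa_*\in\overline{\cD}$ near which $\cI$ is finite, since $\cI$ is then continuous at $\kappa_*$. The usual case is that the last periodic solutions of (\ref{forced}) disappear at $\kappa_*$ in a saddle-node bifurcation. If $\cI_-<\cI_+$, the theorem leaves the intermediate values of $\gamma$ undecided.

In the next two examples $w_{ij}\equiv1$. Then $c=1$, condition (\ref{stab}) reduces to $\chi>0$, and $\cI(\kappa)=1-\kappa+\kappa\log\kappa$ for $\kappa\ge0$.

\subsection{Kuramoto--Sakaguchi networks}
Let $S=\omega+y$ and $f=\sin(\beta-\alpha-\varphi)$, with $0<|\varphi|<\pi/2$. In a rotating frame we may assume $\Omega=\omega-\sin\varphi>0$, and then $\chi=2\pi\cos\varphi/\Omega>0$. With $z=\phi-s$, equation (\ref{forced}) reads
$$\Omega\,dz/ds=\sin\varphi-\kappa\sin(z+\varphi).$$
Hence $\cH=\{|\kappa|>|\sin\varphi|\}$ and $\cD=\{|\kappa|<|\sin\varphi|\}$, so that $\cI_-=\cI_+=\cI(|\sin\varphi|)$. This is the threshold stated in the introduction. For $\varphi=\pi/6$ it is $2\log n/(1-\log2)$, about $6.5\log n$.

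Frequency synchronization for this model was proved in \cite{nnsp} for fixed $p$. As $\varphi\to0$ our threshold tends to the connectivity threshold $\log n$, above which the undirected Kuramoto model is known to synchronize globally \cite{abk}. In that model $f(\theta,\theta)=0$, so unequal row sums do not disturb the synchronized state.

\subsection{Winfree networks}
Let $S=\omega+(1-\cos\phi)y$ and $f=g(\beta)$, with $\omega>0$ and $g>0$, and assume $\chi>0$. An example is $g=2-\sin\beta$ with $\omega$ large.

The displacement $\phi(2\pi)-\phi(0)-2\pi$ of (\ref{forced}) increases strictly with $\kappa$. It therefore takes both signs exactly for $\kappa$ in an interval $(\kappa_-,\kappa_+)$ containing $1$, and $\cD$ is the complement of the closure of this interval. At $\kappa=0$ the displacement is negative, so $\kappa_->0$.

Since $e^{i\phi}$ satisfies a Riccati equation, the period map is a M\"obius transformation. When its displacement changes sign, it has two hyperbolic fixed points on the circle, one of them attracting. Thus $\cH=(\kappa_-,\kappa_+)$, and the threshold is again sharp:
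$$d=\frac{\log n}{\min\{\cI(\kappa_-),\cI(\kappa_+)\}}.$$

\begin{thebibliography}{99}

\bibitem{abk} P. Abdalla, A.S. Bandeira, M. Kassabov, V. Souza, S.H. Strogatz \& A. Townsend, {\it Expander graphs are globally synchronizing}, arXiv:2210.12788.

\bibitem{adk} J. Alt, R. Ducatez \& A. Knowles, {\it Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs}, Ann. Probab. {\bf 49} (2021), 1347--1401.

\bibitem{bvh} A.S. Bandeira \& R. van Handel, {\it Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. {\bf 44} (2016), 2479--2506.

\bibitem{bhw} J.J. Bramburger, M. Holzer \& J. Williams, {\it Persistence of steady-states for dynamical systems on large networks}, arXiv:2402.09276.

\bibitem{dz} A. Dembo \& O. Zeitouni, `Large Deviations Techniques and Applications', 2nd ed., Springer (New York), 1998.

\bibitem{gil} M.I. Gil', `Operator Functions and Localization of Spectra', Lecture Notes in Mathematics {\bf 1830}, Springer (Berlin), 2003.

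\bibitem{gh} D. Golomb \& D. Hansel, {\it The number of synaptic inputs and the synchrony of large, sparse neuronal networks}, Neural Comput. {\bf 12} (2000), 1095--1139.

\bibitem{katriel} G. Katriel, {\it Stability of synchronized oscillations in networks of phase-oscillators}, arXiv preprint, August 2003.

\bibitem{nnsp} S.V. Nagpal, G.G. Nair, S.H. Strogatz \& F. Parise, {\it Synchronization in random networks of identical phase oscillators: a graphon approach}, arXiv:2403.13998.

\bibitem{okt} W. Oukil, A. Kessi \& Ph. Thieullen, {\it Synchronization hypothesis in the Winfree model}, arXiv:1507.06061.

\bibitem{otk} W. Oukil, Ph. Thieullen \& A. Kessi, {\it Invariant cone and synchronization state stability of the mean field models}, arXiv:1806.10916.

\bibitem{robinson} C. Robinson, `Dynamical Systems', CRC Press (Boca Raton), 1995.

\bibitem{zb} Y. Zhong \& N. Boumal, {\it Near-optimal bounds for phase synchronization}, SIAM J. Optim. {\bf 28} (2018), 989--1016.

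\end{thebibliography}
\end{document}
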